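\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\be}{\mathbf{e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{A short proof that $\Sp(2p;\ZZ)$ has quadratic Dehn function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen showed that the Dehn function of $\Sp(2p;\ZZ)$ is quadratic for $p\geq5$, and a general theorem of Leuzinger and Young extends this to $p\geq3$. We give an elementary proof for all $p\geq3$. A filling disk in the symmetric space is deformed by shrinking random, symplectically orthogonal lines of $\RR^{2p}$. A count of lattice vectors shows that most of the new disk lies near an orbit of the group.
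\end{abstract}

\section{Introduction}

\subsection{Statement of main theorem}

\paragraph{Dehn functions.}
Fix a finite presentation of a group. A \emph{relation} is a word representing the identity, and its \emph{area} is the least number of conjugates of relators and their inverses whose product is freely equal to it. The \emph{Dehn function} $\delta(L)$ is the largest area of a relation with at most $L$ letters. It is \emph{quadratic} if $\delta(L)/L^2$ stays between two positive constants for large $L$. This property is independent of the presentation.

\paragraph{The symplectic group.}
Let $\omega(u,v)=\sum_{i=1}^{p}(u_iv_{p+i}-u_{p+i}v_i)$ for $u,v\in\RR^{2p}$. We write $G=\Sp(2p;\RR)$ for the group of matrices preserving $\omega$ and $\Gamma=\Sp(2p;\ZZ)$ for its subgroup of integer matrices. Being arithmetic, $\Gamma$ is finitely presented \cite{BS}.

\begin{theorem}\label{thm:main}
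If $p\geq3$, then the Dehn function of $\Sp(2p;\ZZ)$ is quadratic.
\end{theorem}

The case $p\geq5$ is the main theorem of Cohen \cite{Cohen}, who deduced from it and from \cite{BFP} that the Torelli group is exponentially distorted in genus at least five. The full range is due to Leuzinger and Young \cite{LY}, and it is optimal, since the Dehn function is exponential for $p=2$ \cite{LP}. Our contribution is the proof.

\subsection{Gromov's conjecture}

Gromov \cite{Gromov} predicted a polynomial isoperimetric inequality for irreducible lattices in rank at least three. Loops in a symmetric space are easy to fill, but when the lattice is nonuniform the filling may run far from any given orbit. The problem is to bring it back to the \emph{thick part}, a bounded neighborhood of the orbit.

\paragraph{Known results.}
After work of Dru\c{t}u \cite{Drutu} on lattices of $\mathbb{Q}$-rank one, Young \cite{Young} obtained the quadratic bound for $\SL(n;\ZZ)$, $n\geq5$, by breaking relations into relations in parabolic subgroups. Cohen \cite{Cohen} carried this out for the symplectic group, using Young's theorem and a theorem of Cornulier and Tessera \cite{CT} on solvable Lie groups. Both arguments use the theorem of Lubotzky, Mozes and Raghunathan \cite{LMR} that the lattice is undistorted.

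\paragraph{Random flats.}
The closest earlier work is that of Leuzinger and Young \cite{LY}, who proved the quadratic bound for all irreducible nonuniform lattices in rank at least three, together with its higher-dimensional analogues. Building on \cite{LY1}, they assemble a filling from pieces of flats spanned by random chambers of the Tits building. Equidistribution estimates of Kleinbock and Margulis \cite{KM} bound an exponential moment of the distance from this filling to the orbit. A retraction onto the thick part then gives a polynomial isoperimetric inequality, which they bootstrap to a quadratic one.

\subsection{Outline of proof}

We keep the plan of \cite{LY}: push a filling in random directions, bound an exponential moment, and bootstrap. As there, the one-dimensional version of the argument proves undistortion along the way. Each of the three steps is replaced by an elementary one.

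\begin{itemize}
\item \emph{Lines replace chambers and flats.} A line in $\RR^{2p}$ determines a $1$-Lipschitz flow on the symmetric space. We triangulate the disk, give each vertex a random line, and compose the flows of the three vertices of each triangle. The flows cannot cancel if adjacent vertices have $\omega$-orthogonal lines. Each line has to be orthogonal to at most five lines chosen before it, so $2p\geq6$ is enough.
\item \emph{A union bound replaces equidistribution.} A tiny element of $G$ changes the joint law of three such lines by at most a bounded factor. Hence nearby vectors are about equally likely to become short, and the expected number of short lattice vectors is bounded by the volume of an ellipsoid plus a small error.
\item \emph{One induction replaces the retraction and the polynomial bound.} The moment estimate bounds $\delta(L)$ in terms of other values of $\delta$, and this recursion forces $\delta(L)=O(L^2)$.
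\end{itemize}

Apart from finite presentability, we quote only the basic geometry of the symmetric space and Siegel's classical reduction theorem.

\paragraph{Other sources.}
Dyadic templates, and the labeling of their vertices by group elements, are used in \cite{Young}. Our flows are instances of the geodesic action of Borel and Serre \cite{BS}. Lov\'asz, Saks and Schrijver \cite{LSS} construct orthogonal representations of graphs by choosing each vector at random subject to orthogonality with earlier ones, and we do the same with a symplectic form. Comparing an expected number of lattice points with a volume is the idea behind the Minkowski--Hlawka theorem and Siegel's mean value theorem \cite{Siegel45}.

\paragraph{Outline.}
In \S\ref{sec:main} we reduce Theorem \ref{thm:main} to Theorem \ref{thm:push}, a statement about Lipschitz disks. Three facts about norms are collected in \S\ref{sec:prelim}. We construct the random disk in \S\ref{sec:disk} and prove Theorem \ref{thm:push} in \S\ref{sec:count}.

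\section{Main Theorems}\label{sec:main}

This section states the pushing theorem and derives Theorem \ref{thm:main} from it. Throughout the paper $p\geq3$ and $n=2p$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\be_1,\dots,\be_n$ for the standard basis of $\RR^n$. Implicit constants depend only on $p$, on the presentation of $\Gamma$, and on the constant $\kappa$ below.

\subsection{The symmetric space}

The group $K\cong U(p)$ of orthogonal matrices in $G$ is transitive on the unit sphere of $\RR^n$. Let $X=G/K$, with base point $o=K$. The singular values of $g\in G$ have the form $e^{\pm s_1},\dots,e^{\pm s_p}$, and we normalize the invariant metric so that $d(o,go)^2=\sum s_i^2$. Thus
\begin{equation}\label{eq:metric}
\log\|g\|\leq d(o,go)\leq\sqrt p\,\log\|g\|.
\end{equation}
The space $X$ is CAT(0). In particular, the distance between two constant speed geodesics is a convex function of time, and nearest-point projection to a closed convex set is $1$-Lipschitz \cite[II.2 and II.10]{BH}.

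\begin{definition}
The \emph{depth} of $x\in X$ is $h(x)=d(x,\Gamma o)$. Given a power of two $N\geq2$, put
\[
D=[1-N,N-1]^2,\qquad r(z)=N-\max(|z_1|,|z_2|)=1+\operatorname{dist}(z,\partial D)\quad(z\in D).
\]
\end{definition}

\begin{theorem}[Pushing theorem]\label{thm:push}
For each $\kappa\geq1$ there are $C,c>0$, depending only on $p$ and $\kappa$, with the following property. Let $f:D\to X$ be $\kappa$-Lipschitz, and let $Z\subset D$ be a finite set such that $h(f(z))\leq\kappa r(z)$ for all $z\in Z$. Then there is a $C$-Lipschitz map $F:D\to X$ such that $d(F(z),f(z))\leq C$ for $z\in\partial D$ and
\[
\sum_{z\in Z}e^{c\,h(F(z))}\leq C\,\#Z.
\]
\end{theorem}

\subsection{A recursion}

\begin{lemma}\label{lem:recursion}
Let $\phi:\{1,2,\dots\}\to[0,\infty)$ be nondecreasing, and let $a,b,k>0$. Suppose that for each positive integer $L$ there is a finite family $(s_j)$ of positive integers with
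\[
\phi(L)\leq\sum_j\phi(s_j)\qquad\text{and}\qquad\sum_je^{bs_j}\leq aL^k.
\]
Then $\phi(L)/L^k$ is bounded.
\end{lemma}

\begin{proof}
Choose a positive integer $m$ such that $2as^k\leq e^{bs}$ for $s>m$. We show by strong induction that $\phi(L)\leq2a\phi(m)L^k$. The family belonging to $L$ has at most $aL^k$ members. Those exceeding $m$ satisfy $\sum_{s_j>m}s_j^k\leq L^k/2$, so each of them is smaller than $L$. Therefore
\[
\phi(L)\leq aL^k\phi(m)+2a\phi(m)\sum_{s_j>m}s_j^k\leq2a\phi(m)L^k.\qedhere
\]
\end{proof}

\subsection{Reduction of the main theorem}

We now prove Theorem \ref{thm:main}, assuming Theorem \ref{thm:push}. Given a positive integer $L$, let $N$ be the power of two with $L<N\leq2L$.

\paragraph{Labels.}
Suppose that in Theorem \ref{thm:push} each $z\in Z\cap\partial D$ comes with a label $\gamma_z\in\Gamma$ such that $f(z)=\gamma_zo$. Label every other $z\in Z$ by some $\gamma_z\in\Gamma$ with $d(F(z),\gamma_zo)=h(F(z))$. In both cases $d(F(z),\gamma_zo)\leq h(F(z))+C$. Since $F$ and $h\circ F$ are $C$-Lipschitz,
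\begin{equation}\label{eq:labels}
d(\gamma_zo,\gamma_{z'}o)\leq2h(F(z))+6C\qquad\text{for }z,z'\in Z\text{ with }|z-z'|\leq2.
\end{equation}

\paragraph{Word length.}
Let $|\gamma|_\Gamma$ denote word length. We first recover the estimate of \cite{LMR},
\begin{equation}\label{eq:LMR}
|\gamma|_\Gamma=O\bigl(1+d(o,\gamma o)\bigr).
\end{equation}
By \eqref{eq:metric}, only finitely many $\gamma\in\Gamma$ satisfy $d(o,\gamma o)\leq L$. Let $\phi(L)$ be their largest word length, attained at $\gamma$. Let $\sigma:[1-N,N-1]\to X$ be the constant speed geodesic from $o$ to $\gamma o$. Put $f(z_1,z_2)=\sigma(z_1)$ and $Z=D\cap(\ZZ\times\{0\})$, and label the two ends of $Z$ by $1$ and $\gamma$. Theorem \ref{thm:push} applies with $\kappa=1$.

Now $\gamma$ is the product of the elements $\gamma_z^{-1}\gamma_{z'}$ over consecutive points $z,z'$ of $Z$. With $s_z=\lceil2h(F(z))+6C\rceil$, inequality \eqref{eq:labels} and the theorem give
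\[
\phi(L)\leq\sum_{z\in Z}\phi(s_z),\qquad\sum_{z\in Z}e^{cs_z/2}=O(L).
\]
Lemma \ref{lem:recursion} yields $\phi(L)=O(L)$, which is \eqref{eq:LMR}.

\paragraph{The upper bound.}
Take a relation of length at most $L$ and area $\delta(L)$. Write its letters along consecutive unit edges of $\partial D$, and write the empty word on the remaining edges. Label each integer point $z\in\partial D$ by the element $\gamma_z$ which the corresponding prefix represents. Put $f(z)=\gamma_zo$, and send the edges of $\partial D$ to geodesics. This map is $O(1)$-Lipschitz and stays within $O(N)$ of $o$. For $z\in\partial D$ and $t\in[0,1]$, let $f(tz)$ be the point a fraction $t$ of the way from $o$ to $f(z)$. By convexity,
\[
d(f(tz),f(t'z'))=O\bigl(t|z-z'|+N|t-t'|\bigr)=O(|tz-t'z'|).
\]
So $f:D\to X$ is $\kappa$-Lipschitz for some $\kappa\geq1$ independent of the relation. Each point $z$ of $Z=D\cap\ZZ^2$ is at distance $r(z)-1$ from $Z\cap\partial D$, whence $h(f(z))\leq\kappa r(z)$.

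Apply Theorem \ref{thm:push} and label $Z$. On each interior edge $[z,z']$ of the unit grid, write a shortest word for $\gamma_z^{-1}\gamma_{z'}$. By \eqref{eq:labels} and \eqref{eq:LMR}, the unit square with lower left corner $z$ reads a relation of length at most some positive integer $s_z=O(1+h(F(z)))$. Filling all these squares fills the original relation. Hence, for some $b>0$ independent of $L$,
\[
\delta(L)\leq\sum_z\delta(s_z),\qquad\sum_ze^{bs_z}=O(L^2).
\]
Lemma \ref{lem:recursion} yields $\delta(L)=O(L^2)$.

\paragraph{The lower bound.}
This is the usual projection argument. For $i=1,2$, let $g_i\in\Gamma$ act by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ on $\langle\be_i,\be_{p+i}\rangle$ and fix the other basis vectors. We may assume that $g_1,g_2$ are generators. The distance formula shows that $\Pi=\{g_1^sg_2^to:s,t\in\RR\}$ is an isometrically embedded Euclidean plane. Map a van Kampen diagram for $[g_1^m,g_2^m]$ to $X$, sending vertices to orbit points, edges to geodesics and $2$-cells to geodesic cones, and then project to $\Pi$. The boundary goes once around a square of side proportional to $m$, so the image covers this square. Each $2$-cell has image of bounded diameter, and the images of the edges have measure zero. Thus $m^2=O(\delta(4m))$, and Theorem \ref{thm:main} follows.\qed

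\section{Preliminaries}\label{sec:prelim}

We regard points of $X$ as norms on $\RR^n$: for $x=go$, put $|v|_x=|g^{-1}v|$. Then
\begin{equation}\label{eq:norms}
|gv|_{gx}=|v|_x\quad(g\in G),\qquad|v|_y\leq e^{d(x,y)}|v|_x,\qquad|\omega(u,v)|\leq|u|_x|v|_x.
\end{equation}
The second formula follows from \eqref{eq:metric}, and the third from Cauchy--Schwarz and the invariance of $\omega$. Elements of $G$ have determinant one, so the unit balls of all these norms have the same volume.

\subsection{Depth and short vectors}

Let $U$ be the group of unipotent elements of $G$ which preserve $\langle\be_1,\dots,\be_i\rangle$ for every $i\leq p$. We use reduction theory in the following form.

\begin{theorem}[Siegel {\cite{Siegel43}; see \cite[Chapter I]{Klingen}}]\label{thm:siegel}
There are a compact set $U_0\subset U$ and a constant $\tau>0$ such that every $x\in X$ can be written as $\gamma uao$ with $\gamma\in\Gamma$, $u\in U_0$, and
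\[
a=\diag(e^{s_1},\dots,e^{s_p},e^{-s_1},\dots,e^{-s_p}),\qquad s_i\geq s_{i+1}-\tau\quad(i<p),\qquad s_p\geq-\tau.
\]
\end{theorem}

Define a $\Gamma$-invariant function on $X$ by $\lambda(x)=\min\{|v|_x:0\neq v\in\ZZ^n\}$.

\begin{lemma}\label{lem:depth}
For $x\in X$ we have $h(x)\leq\sqrt p\,\log\max(1,\lambda(x)^{-1})+O(1)$.
\end{lemma}

\begin{proof}
Write $x=\gamma uao$ as above. Since $u$ fixes $\be_1$, we have $\lambda(x)\leq|\gamma\be_1|_x=e^{-s_1}$. Hence $-p\tau\leq s_i\leq\log\lambda(x)^{-1}+p\tau$ for all $i$. Now use $h(x)\leq d(o,uo)+d(o,ao)$.
\end{proof}

\subsection{Moving a vector}

\begin{lemma}\label{lem:move}
There is $\eta_0\in(0,1)$, depending only on $p$, with the following property. If $R\geq0$, $v\neq0$ and $|w-v|\leq\eta_0e^{-2R}|v|$, then some $g\in G$ satisfies $gv=w$ and moves each point of the closed $R$-ball about $o$ by at most $1$.
\end{lemma}

\begin{proof}
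After scaling and conjugating by $K$, we may assume that $v=\be_1$. As $G$ is transitive on $\RR^n\setminus\{0\}$, the map $g\mapsto g\be_1$ is a submersion and has a smooth local section through the identity. So for small $\eta_0$ there is $g$ with $gv=w$ and $\|g-1\|=O(\eta_0e^{-2R})$. If $x=qo$ lies in the ball, then $\|q^{\pm1}\|\leq e^R$, and \eqref{eq:metric} gives
\[
d(x,gx)\leq\sqrt p\,\log\|q^{-1}gq\|\leq\sqrt p\,e^{2R}\|g-1\|=O(\eta_0).\qedhere
\]
\end{proof}

\subsection{Random lines}

\begin{definition}
For $x\in X$ and a nonzero subspace $W\subset\RR^n$, let $\mu_{x,W}$ be the law of the line spanned by a uniformly random vector in $B_x=\{v\in W:|v|_x\leq1\}$.
\end{definition}

\begin{lemma}\label{lem:lines}
For $g\in G$ we have $g_*\mu_{x,W}=\mu_{gx,gW}$. If $d(x,y)\leq1$, then $\mu_{y,W}\leq e^{2n}\mu_{x,W}$.
\end{lemma}

\begin{proof}
The first claim is immediate from \eqref{eq:norms}. For the second, note that $e^{-1}B_x\subset B_y\subset eB_x$. Measuring volume in $W$, we get $\vol B_y\geq e^{-n}\vol B_x$, and $\vol(Y\cap B_y)\leq e^n\vol(Y\cap B_x)$ for every measurable union $Y$ of lines through the origin.
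\end{proof}

\section{From lines to disks}\label{sec:disk}

Let $f:D\to X$ be $\kappa$-Lipschitz. In this section we deform $f$ to a random map $F$. We first attach a flow to each line, then triangulate $D$, and then choose the lines.

\subsection{Shrinking a line}

Let $a_t\in G$ multiply $\be_1$ by $e^t$ and $\be_{p+1}$ by $e^{-t}$, and fix the other basis vectors.

\begin{definition}
Given a line $\ell\subset\RR^n$ and $x\in X$, choose $g\in G$ with $go=x$ and $g\be_1\in\ell$. This is possible because $K$ is transitive on lines. For $t\geq0$, put $\Phi_\ell^t(x)=ga_to$.
\end{definition}

\begin{lemma}\label{lem:flow}
The map $\Phi_\ell^t$ is well defined and has the following properties.
\begin{itemize}
\item[(a)] $\Phi_\ell^0$ is the identity, and $\Phi_{g\ell}^t(gx)=g\Phi_\ell^t(x)$ for all $g\in G$.
\item[(b)] $d(\Phi_\ell^t(x),\Phi_\ell^{t'}(x'))\leq d(x,x')+|t-t'|$.
\item[(c)] Let $y=\Phi_\ell^t(x)$. Then $|u|_y=e^{-t}|u|_x$ if $u\in\ell$, and $|u|_y\leq|u|_x$ if $\omega(u,\ell)=0$.
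\end{itemize}
\end{lemma}

\begin{proof}
Choose $g,g'$ for $x,x'$ as in the definition. The matrix $q=g^{-1}g'$ preserves $\RR\be_1$ and its $\omega$-orthogonal complement $\{v:v_{p+1}=0\}$. So the off-diagonal entries of $q$ in column $1$ and in row $p+1$ vanish. These are the only entries expanded by $q\mapsto a_{-t}qa_t$, so $d(ga_to,g'a_to)$ is bounded for $t\geq0$. Both curves are unit speed geodesics, so this distance is also convex, and therefore nonincreasing. Taking $x=x'$ shows that $\Phi_\ell^t$ is well defined, and (a) and (b) follow.

For (c), note that $|u|_y=|a_{-t}g^{-1}u|$. The vector $g^{-1}u$ is a multiple of $\be_1$ in the first case and has no $\be_{p+1}$ component in the second.
\end{proof}

\subsection{A triangulation}

\begin{lemma}\label{lem:triangulation}
There is a triangulation of $D$ by Euclidean triangles, with vertices colored by $1,\dots,6$, such that the following hold.
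\begin{itemize}
\item[(a)] Adjacent vertices have different colors, and each vertex has at most five neighbors of lower color. We call these its \emph{parents}.
\item[(b)] If a triangle $\Delta$ contains $z$, then $\diam\Delta\leq2r(z)$ and the barycentric coordinates on $\Delta$ are $O(1/r(z))$-Lipschitz.
\end{itemize}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.19]
\foreach \s/\m in {1/15,2/14,4/12,8/8}{
  \fill[white] (-\m,-\m) rectangle (\m,\m);
  \draw[step=\s] (-\m,-\m) grid (\m,\m);
  \draw (-\m,-\m) rectangle (\m,\m);}
\foreach \q in {0,90,180,270}{
  \draw[rotate=\q] (8,4)--(4,8) (12,10)--(10,12) (14,13)--(13,14);}
\foreach \x/\y in {0/0,8/0,8/4,4/8,0/8}{
  \draw[densely dotted] (3.62,3.62)--(\x,\y);}
\end{tikzpicture}
\caption{The plane graph for $N=16$, with one face coned off.}
\label{fig:tiles}
\end{figure}

\begin{proof}
For $0\leq k<\log_2N$, tile $D_k=\{z:2^k\leq r(z)\leq2^{k+1}\}$ by squares of the grid $2^k\ZZ^2$. The corners and sides of all these tiles form a plane graph of degree at most four. The vertices on a tile of $D_k$ are its four corners and the midpoints of those sides which border on $D_{k-1}$. Each such midpoint has degree three.

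A tile has at most one such midpoint unless it is one of the four corner tiles of some $D_k$ with $k\geq1$. In that case it has two, and we join them by an edge (Figure \ref{fig:tiles}). The graph still has degree at most four, and now every face is a convex polygon with at most five vertices on its boundary. Color the vertices greedily with $1,\dots,5$, so that adjacent ones differ. Then cone off each face from its centroid, which gets color $6$. This gives (a).

After scaling by $2^{-k}$, a triangle in $D_k$ is congruent to a member of a fixed finite list of nondegenerate triangles of diameter at most $\sqrt2$. This gives (b).
\end{proof}

\subsection{The random disk}

Go through the vertices $i$ of the triangulation in order of increasing color, choosing a line $\ell_i$ for each. Given the earlier choices, let $\ell_i$ have law $\mu_{f(i),W_i}$, where
\[
W_i=\{v\in\RR^n:\omega(v,\ell_j)=0\text{ for every parent }j\text{ of }i\}.
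\]
This makes sense because $\dim W_i\geq2p-5>0$, which is our only use of the hypothesis $p\geq3$. Lines at adjacent vertices are $\omega$-orthogonal. They need not be in general position.

\begin{definition}
Put $B=3^6\kappa$ and $M=12nB$. Suppose that $z$ lies in a triangle with vertices $i,j,k$, listed by increasing color, and has barycentric coordinates $\beta_i,\beta_j,\beta_k$. Define
\begin{equation}\label{eq:F}
F(z)=\Phi_{\ell_i}^{t_i}\,\Phi_{\ell_j}^{t_j}\,\Phi_{\ell_k}^{t_k}\bigl(f(z)\bigr),\qquad(t_i,t_j,t_k)=Mr(z)\,(\beta_i,\beta_j,\beta_k).
\end{equation}
Since a flow for time zero is the identity, the formulas agree where triangles meet.
\end{definition}

\begin{lemma}\label{lem:F}
For every outcome of the choices, $F$ is $O(1)$-Lipschitz and $d(F(z),f(z))\leq Mr(z)$. Moreover, for each $z\in D$ there is $u\in\RR^n$ with $|u|=1$ and
\[
|u|_{F(z)}\leq e^{-Mr(z)/3}|u|_{f(z)}.
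\]
\end{lemma}

\begin{proof}
Since $r$ is $1$-Lipschitz, Lemma \ref{lem:triangulation}(b) shows that the times in \eqref{eq:F} are $O(1)$-Lipschitz on each triangle. By Lemma \ref{lem:flow}(b), $F$ is $O(1)$-Lipschitz on each triangle, and so on the convex set $D$. The times add up to $Mr(z)$, which bounds $d(F(z),f(z))$. One of them is at least $Mr(z)/3$, and we take $u$ in the corresponding line. By Lemma \ref{lem:flow}(c), that flow shrinks $u$ by the required factor, and the other two do not lengthen it.
\end{proof}

\section{From random disks to the thick part}\label{sec:count}

It remains to see that the norm $F(z)$ is unlikely to give any nonzero integer vector a small length.

\subsection{Counting short vectors}

\begin{proposition}\label{prop:count}
If $h(f(z))\leq\kappa r(z)$ and $0<\epsilon\leq1$, then $\PP\bigl(\lambda(F(z))\leq\epsilon\bigr)=O(\epsilon)$.
\end{proposition}

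\begin{proof}
By Lemmas \ref{lem:lines} and \ref{lem:flow}(a), replacing $f$ by $\gamma f$ with $\gamma\in\Gamma$ replaces the law of $F$ by that of $\gamma F$. Since $\lambda$ is $\Gamma$-invariant, we may assume that $d(o,f(z))\leq\kappa r(z)$. Put
\[
y=F(z),\qquad R=Br(z),\qquad\eta=\eta_0e^{-2R},\qquad E=\{w\in\RR^n:|w|_y\leq e\epsilon\}.
\]

\medskip\noindent\emph{Step 1: The random ellipsoid $E$ is small and thin.}
Its volume is $O(\epsilon^n)$. As $Mr(z)/3=4nR$ and $d(o,f(z))\leq R$, Lemma \ref{lem:F} provides a Euclidean unit vector $u$ with $|u|_y\leq e^{-(4n-1)R}=O(\eta^{2n-1})$. By \eqref{eq:norms}, every $w\in E$ satisfies $|\omega(u,w)|\leq e\epsilon|u|_y$. So $E$ lies in a slab of Euclidean width $O(\epsilon\eta^{2n-1})$.

\medskip\noindent\emph{Step 2: Only boundedly many choices affect $y$.}
Fix a triangle containing $z$. Let $A$ consist of its vertices, their parents, the parents of those, and so on. There are six colors, so $\#A\leq3(1+5+\dots+5^5)$, and each $i\in A$ can be reached from $z$ in at most six moves, each within one triangle. A move from $z'$ has length at most $2r(z')$, so it at most triples $r$. Hence $|i-z|\leq(3^6-1)r(z)$, and
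\begin{equation}\label{eq:ball}
d(o,f(i))\leq R\qquad(i\in A).
\end{equation}
Let $\boldsymbol\ell=(\ell_i)_{i\in A}$, and abbreviate \eqref{eq:F} to $y=\Psi_{\boldsymbol\ell}(f(z))$. By Lemma \ref{lem:flow}, the map $\Psi_{\boldsymbol\ell}:X\to X$ is $1$-Lipschitz, and $\Psi_{g\boldsymbol\ell}(gx)=g\Psi_{\boldsymbol\ell}(x)$ for $g\in G$.

\medskip\noindent\emph{Step 3: Nearby vectors are about equally likely to be short.}
Put $C_1=e^{2n\#A}=O(1)$. We claim that
\begin{equation}\label{eq:compare}
\PP(|v|_y\leq\epsilon)\leq C_1\,\PP(w\in E)\qquad\text{whenever }v\neq0\text{ and }|w-v|\leq\eta|v|.
\end{equation}
By Lemma \ref{lem:move} and \eqref{eq:ball}, there is a nonrandom $g\in G$ with $gv=w$ which moves $f(z)$ and all the $f(i)$, $i\in A$, by at most $1$. The set $A$ contains the parents of its members, so the law of $\boldsymbol\ell$ is obtained by making only the choices indexed by $A$. Since $g$ preserves $\omega$, the first part of Lemma \ref{lem:lines} shows that the law of $g\boldsymbol\ell$ is obtained by the same rule, with $gf(i)$ in place of $f(i)$. Applying the second part to each successive choice, we find that the law of $g\boldsymbol\ell$ is at most $C_1$ times the law of $\boldsymbol\ell$.

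The point $y'=\Psi_{g\boldsymbol\ell}(f(z))$ is within distance $1$ of $\Psi_{g\boldsymbol\ell}(gf(z))=gy$. So $|w|_{y'}\leq e|gv|_{gy}=e|v|_y$, and
\[
\PP(|v|_y\leq\epsilon)\leq\PP(|w|_{y'}\leq e\epsilon)\leq C_1\,\PP(|w|_y\leq e\epsilon).
\]
This is \eqref{eq:compare}.

\medskip\noindent\emph{Step 4: The union bound.}
For $0\neq v\in\ZZ^n$, let $Q_v$ be the open axis-parallel cube centered at $v$ whose side is $1$ if $|v|\geq n/\eta$ and $\eta/n$ otherwise. These cubes are disjoint, and $|w-v|\leq\eta|v|$ for all $w\in Q_v$. Average \eqref{eq:compare} over $w\in Q_v$ and sum over $v$ to obtain
\[
\PP(\lambda(y)\leq\epsilon)\leq C_1\,\EE\Bigl[\,\sum_{v\neq0}\frac{\vol(E\cap Q_v)}{\vol Q_v}\Bigr].
\]
The unit cubes contribute at most $\vol E=O(\epsilon^n)$ to the sum. The other cubes lie in the ball of radius $2n/\eta$ about the origin. By Step 1, $E$ meets this ball in a set of volume $O(\epsilon\eta^{2n-1}\cdot\eta^{1-n})=O(\epsilon\eta^n)$. Each of these cubes has volume $(\eta/n)^n$, so together they contribute $O(\epsilon)$.
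\end{proof}

\subsection{Proof of Theorem \ref{thm:push}}

Let $c=1/(2\sqrt p)$. For $z\in Z$, Lemma \ref{lem:depth} gives $e^{c\,h(F(z))}=O\bigl(\max(1,\lambda(F(z))^{-1/2})\bigr)$, and Proposition \ref{prop:count} gives
\[
\EE\bigl[\max(1,\lambda(F(z))^{-1/2})\bigr]=1+\int_1^\infty\PP\bigl(\lambda(F(z))<t^{-2}\bigr)\,dt=O(1).
\]
So $\sum_{z\in Z}e^{c\,h(F(z))}$ has expectation $O(\#Z)$. Fix an outcome for which this sum is at most its expectation. By Lemma \ref{lem:F}, the resulting map $F$ is $O(1)$-Lipschitz, and it is within $M$ of $f$ on $\partial D$, where $r=1$. This proves Theorem \ref{thm:push}, and with it Theorem \ref{thm:main}.\qed

\end{document}
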